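\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ser}[2]{#1\langle\!\langle #2\rangle\!\rangle}

\title[Singular implicit free nc functions]{Singular implicit functions in free noncommutative analysis: universality and the failure of Artin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47J07; 46L52; 13B40; 16S10; 03D35}
\keywords{Free noncommutative functions; implicit function theorem; Artin approximation; nilpotent matrices; computability}

\begin{document}

\begin{abstract}
We determine which free noncommutative functions can be defined implicitly by polynomial equations when nothing is assumed about the derivative. In two or more variables, the solution set of one quadratic equation can be any set of power series given by a recursively enumerable family of polynomial conditions on the coefficients, and the correspondence preserves convergence, both locally and globally. In particular, a series with rational coefficients is determined by polynomial equations over $\Q$ if and only if it is computable, and Artin's approximation theorem has no free analogue. We apply these results to find the exact complexity of formal, local and global solvability. We also show that formally isomorphic noncommutative singularities need not be analytically isomorphic.
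\end{abstract}

\maketitle

\section{Introduction and Statements of the Results}

\subsection{Free NC functions and free equations}

Free noncommutative (nc) functions take as arguments tuples of square matrices of every size, and are compatible with direct sums and changes of basis. They go back to Taylor \cite{Taylor} and Voiculescu \cite{Voic1}; our general reference is \cite{KVV}. Abduvalieva and Kaliuzhnyi-Verbovetskyi \cite{AKV} solved the equation $F(X,Y)=0$ for $Y$ as a nc function of $X$ in two settings: analytically over operator spaces, and formally on nilpotent matrices. Both of their theorems assume that the derivative in $Y$ is invertible.

For commuting variables, Artin \cite{Artin1,Artin2} showed what happens without that assumption. Every formal solution of an analytic system can be approximated to any order by convergent solutions, and by algebraic ones if the system is polynomial. So the formal and the analytic problems have the same answer, and a series determined by polynomial equations is algebraic. The purpose of this paper is to describe the free case, which turns out to be at the opposite extreme.

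Let $x=(x_1,\ldots,x_d)$ be noncommuting variables, with $d\ge2$ throughout. Let $\W$ be the set of words in $x$, and let $|w|$ be the length of $w$. For a commutative unital ring $R$, we denote by $\F=\ser{R}{x}$ the algebra of formal series $f=\sum_{w\in\W}f_ww$. These series are exactly the nc functions on jointly nilpotent $d$-tuples of matrices over $R$ \cite[Chapter 5]{KVV}. For $R=\C$ we put
\[
\|f\|_r=\sum_{w}|f_w|\,r^{|w|},\qquad r>0 .
\]
We call $f$ \emph{convergent} if $\|f\|_r<\infty$ for some $r$, and \emph{entire} if $\|f\|_r<\infty$ for all $r$. Convergent series are the germs at $0$ of uniformly analytic nc functions on the operator space $\C^d$, and entire series are the nc functions that are bounded on every nc ball \cite[Chapters 7, 8]{KVV}.

An \emph{equation} is an expression $P(x,y,z)=0$, where $P$ is a nc polynomial and $y=(y_1,\ldots,y_m)$, $z=(z_1,\ldots,z_n)$ are unknowns. A \emph{formal solution} is a tuple of series in $x$ that satisfies it. The equation is \emph{linear} if $P$ has degree at most $1$ in $(y,z)$, and \emph{quadratic} if this degree is at most $2$. A finite system $P_1=\cdots=P_k=0$ is equivalent to the single equation $\sum_i x_1^ix_2P_i=0$, so we do not distinguish between systems and equations.

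Already a very small equation behaves in a way that Artin's theorem forbids.

\begin{example}\label{ex}
In two variables $x,t$, the linear equation
\[
t+xyt-ty=xz-2zx
\]
has a formal solution over $\C$ and no convergent one. Let $y_0(x)$ be the part of $y$ that is free of $t$, and let $z_1$ be the part of $z$ of degree one in $t$. Identify $x^atx^b$ with the commutative monomial $s^ar^b$. The terms of degree one in $t$ give
\[
1+sy_0(s)-y_0(r)=(s-2r)z_1(s,r).
\]
This can be solved for $z_1$ if and only if $y_0(r)=1+2r\,y_0(2r)$, that is, $y_0=\sum_n2^{n(n+1)/2}x^n$. So every solution diverges, and $(y_0,z_1)$ is a solution.
\end{example}

To say how far this goes, we need one more notation. For a ring $\Lambda$, let $\Lambda[Y]$ be the commutative polynomial ring in the indeterminates $Y_{j,w}$, where $1\le j\le m$ and $w\in\W$. A tuple $y\in\F^m$ gives $Y_{j,w}$ the value $y_{j,w}$, the coefficient of $w$ in $y_j$. For $\E\subseteq\Lambda[Y]$ and a commutative $\Lambda$-algebra $R$, let $V_R(\E)\subseteq\F^m$ be the set of common zeros of $\E$.

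Comparison of coefficients shows that the formal solutions of an equation over $\Q$ form a set of this kind, with $\E$ recursively enumerable. Our main result says that there is no other restriction.

\subsection{The setting of operator spaces}

\begin{thm}[Universality]\label{thm:main}
Let $\E\subseteq\Q[Y]$ be recursively enumerable. From an algorithm that enumerates $\E$ one can compute a quadratic equation $P(x,y,z)=0$ with rational coefficients such that:
\begin{enumerate}
\item[I.] The map $(y,z)\mapsto y$ is a bijection from the set of its formal solutions over $\C$ onto $V_\C(\E)$.
\item[II.] In every formal solution, $z$ is convergent if $y$ is convergent, and $z$ is entire if $y$ is entire.
\end{enumerate}
If all members of $\E$ have degree at most $1$, the equation can be taken to be linear.
\end{thm}

The auxiliary functions $z$ depend on the same $d$ variables as $y$. The theorem yields a complete description of the functions that can be defined implicitly. We call $f\in\ser{\Q}{x}$ \emph{computable} if the map $w\mapsto f_w$ is computable.

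\begin{thm}[Characterization of implicit nc functions]\label{thm:char}
For $f\in\ser{\Q}{x}$ the following are equivalent:
\begin{enumerate}
\item[1.] Some equation with rational coefficients has formal solutions over $\C$, and all of them have first component $f$.
\item[2.] Some linear equation with rational coefficients has exactly one formal solution over $\C$, and its first component is $f$.
\item[3.] The series $f$ is computable.
\end{enumerate}
If these conditions hold and $f$ is convergent (resp., entire), then the equation in condition 2 can be chosen so that its whole solution is convergent (resp., entire).
\end{thm}

For instance, $e^{x_1}e^{x_2}$, the Baker--Campbell--Hausdorff series and $\sum_n n!\,x_1^n$ are each a component of the unique solution of a linear equation. If one analytic coefficient is allowed, even computability disappears.

\begin{thm}[A universal equation]\label{thm:univ}
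For each $m$ there is a nc polynomial $U(x,u,y,z)$ over $\Q$ with the following property. For every subset $\E\subseteq\C[Y]$ there is an entire series $u$ such that the equation $U(x,u(x),y,z)=0$ satisfies conclusions I and II of Theorem \ref{thm:main}. In particular, every formal series is a component of the unique solution of an equation with entire coefficients.
\end{thm}

\subsection{The setting of nilpotent matrices}

The formal part of Theorem \ref{thm:main} holds over all rings at once.

\begin{thm}[Universality over rings]\label{thm:ring}
Let $\E\subseteq\Z[Y]$ be recursively enumerable. One can compute a quadratic equation $P(x,y,z)=0$ with integer coefficients such that, for every commutative unital ring $R$, the map $(y,z)\mapsto y$ is a bijection from the set of its formal solutions over $R$ onto $V_R(\E)$. If all members of $\E$ have degree at most $1$, the equation can be taken to be linear.
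\end{thm}

\subsection{Remarks}

The implicit and inverse function theorems of Agler and McCarthy \cite{AM} and of Pascoe \cite{Pascoe}, like those of \cite{AKV}, concern nondegenerate derivatives. For polynomial equations that case produces the algebraic series of Chomsky and Sch\"utzenberger \cite{CS}, which all converge. Recent work on singular free equations asks other questions. Yan, Shen and Yang \cite{YSY} solve one equation by matrices up to small rank, and Lu \cite{Lu} shows that nc algebraic sets need not be generically nc manifolds.

The closest precedents that we know are commutative. Artin approximation fails if the unknowns are required to depend on prescribed subsets of the variables, as shown by Gabrielov \cite{Gab} and Becker \cite{Becker}. Example \ref{ex} is of Becker's type, with the difference that no side condition is imposed. Denef and Lipshitz \cite{DL} proved undecidability for power series solutions of partial differential equations, and Pogudin, Scanlon and Wibmer \cite{PSW} proved universality and undecidability for difference equations in sequences. For \emph{polynomial} solutions of equations in free algebras, undecidability is due to Kharlampovich and Myasnikov \cite{KM}. The form of Theorem \ref{thm:char} is modelled on Higman's embedding theorem \cite{Higman}.

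The main step of our proof, Lemma \ref{lem:sub}, is that the substitution of a polynomial matrix tuple into an unknown nc function can be expressed by a linear equation, with uniquely determined auxiliary functions. The equations used for this move letters from one end of a word to the other. That idea comes from Post's normal systems \cite{Post}, and the equations are twisted forms of the identity that characterizes cyclic gradients \cite{Voic2}.

The hypothesis $d\ge2$ is necessary, since Artin's theorems apply when $d=1$. Two related questions are not settled here. The first is whether Artin approximation holds for equations in a single unknown. The second is whether equality of solutions of \emph{nondegenerate} polynomial systems is decidable, which is the multiplicity equivalence problem for context-free grammars.

\section{Proofs of the main results}

We prove Theorems \ref{thm:main} and \ref{thm:ring} together. For the first we take $\Lambda=\Q$ and $\lambda=1/2$; for the second we take $\Lambda=\Z$ and $\lambda=1$. Equations have coefficients in $\Lambda$, and $R$ is an arbitrary commutative $\Lambda$-algebra. Statements about norms refer to $\Lambda=\Q$ and $R=\C$.

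We say that a finite system in unknowns $(y,z)$ \emph{presents} a condition on $y$ if, for every $R$:
\begin{itemize}
\item $y$ extends to a solution $(y,z)$ if and only if it satisfies the condition;
\item the extension is unique;
\item $z$ is convergent (resp., entire) whenever $y$ is.
\end{itemize}
A presented condition may be imposed on any unknown of another system, by adding its equations with fresh auxiliary unknowns.

Put
\[
c_a=x_1^ax_2,\qquad a=1,2,\ldots
\]
None of these words is a prefix of another. For a fixed $J\ge1$, let $C=\{c_1,\ldots,c_J\}$ and let $C^*$ be the free monoid generated by $C$. Denote by $\F_J$ the set of series supported on $C^*$, and by $\F_J'$ the set of series supported on $C^*c_{J+1}\W$.

\begin{lemma}\label{lem:supp}
Each of the conditions $g\in\F_J$ and $g\in\F_J'$ is presented by a linear system.
\end{lemma}

\begin{proof}
Fix $k,l>J$, put $e=c_kx_2$, and consider the equation
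\begin{equation}\label{eq:scan}
c_lu_0+\sum_{a=1}^Jc_au_a=g\,e+\sum_{a=1}^Ju_ac_{a+1}.
\end{equation}
We claim that it presents the condition
\begin{equation}\label{eq:cond}
wc_k\in C^*c_l\W\quad\text{for every word $w$ with }g_w\ne0 .
\end{equation}

Define an operator $\rho$ on $\F$ word by word: $\rho(c_aw)=wc_{a+1}$ for $a\le J$, and $\rho(w)=0$ if $w$ has no prefix in $C$. If $H$ denotes the left-hand side of \eqref{eq:scan}, then \eqref{eq:scan} reads $H=ge+\rho H$. Since $\rho$ increases length, this forces
\[
H=\sum_{i\ge0}\rho^i(ge).
\]
The series $u_0,\ldots,u_J$ are determined by $H$. They exist if and only if every word in the support of $H$ that has no prefix in $C$ begins with $c_l$.

Write a given word as $w=c_{a_1}\cdots c_{a_n}w'$, where all $a_i\le J$ and $w'$ has no prefix in $C$. Since $k>J$, no word beginning with $w'c_k$ has a prefix in $C$. Hence $\rho^i(we)$ has a prefix in $C$ for $i<n$, the word
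\[
\widetilde w=\rho^n(we)=w'e\,c_{a_1+1}\cdots c_{a_n+1}
\]
has none, and $\rho^i(we)=0$ for $i>n$. The last occurrence of $x_2x_2$ in $\widetilde w$ marks the end of $e$, so $\widetilde w$ determines $w$. Thus the part of $H$ on words with no prefix in $C$ is $\sum_wg_w\widetilde w$, and there is no cancellation in this sum. Finally, $\widetilde w$ begins with $c_l$ if and only if $w'c_k$ does, which means that $wc_k\in C^*c_l\W$. So \eqref{eq:scan} is solvable exactly under the condition \eqref{eq:cond}.

Each $w$ contributes to $H$ at most $|w|+1$ words, whose lengths lie between $|w|$ and $2|w|+k+2$. Therefore $H$ and the $u_a$ are convergent or entire whenever $g$ is. This proves the claim.

Take $(k,l)=(J+2,J+1)$. The word $w'c_{J+2}$ begins with $c_{J+1}$ if and only if $w'$ does, so \eqref{eq:cond} says that $g\in\F_J'$.

Now impose \eqref{eq:cond} both for $k=l=J+1$ and for $k=l=J+2$. A word $w$ meets both requirements if $w'$ is empty. If $w'=x_1^i$ with $i\ge1$, then $w'c_k=c_{k+i}$ does not begin with $c_k$. If $w'$ contains a letter other than $x_1$, then $w'$ would have to begin with both $c_{J+1}$ and $c_{J+2}$, which is impossible. So the two conditions together say that $g\in\F_J$.
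\end{proof}

Let $\Gamma=\{\xi_1,\ldots,\xi_J\}$ be a new alphabet. For $g\in\ser{R}{\Gamma}$ put $\widehat g=g(c_1,\ldots,c_J)$. The map $g\mapsto\widehat g$ is an algebra isomorphism onto $\F_J$. It multiplies the length of a word by a factor between $1$ and $J+1$, so $g$ is convergent or entire if and only if $\widehat g$ is.

\begin{lemma}\label{lem:sub}
Let $M=(M_1,\ldots,M_J)$ be a tuple of $n\times n$ matrices whose entries are polynomials in $x$ over $\Lambda$ without constant terms. Let $\alpha\in\Lambda^{1\times n}$ and $\omega\in\Lambda^{n\times1}$. The following condition on $(G,h)\in\F^2$ is presented by a linear system:
\[
G=\widehat g\ \text{ and }\ h=\alpha\,g(M)\,\omega\quad\text{for some }g\in\ser{R}{\Gamma}.
\]
\end{lemma}

\begin{proof}
Put $c=c_{J+1}$, and introduce unknown rows $v,u_1,\ldots,u_J\in\F^{1\times n}$. Using Lemma \ref{lem:supp}, require that $G\in\F_J$, say $G=\widehat g$, and that all entries of the $u_a$ lie in $\F_J'$. Add the equations $h=v\omega$ and
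\begin{equation}\label{eq:sub}
c\,v+\sum_{a=1}^Jc_au_a=G\,c\,\alpha+\sum_{a=1}^Ju_aM_a .
\end{equation}
Every element of $\F_J'$ has a unique expansion $\sum_\sigma\widehat\sigma\,c\,f_\sigma$, where $\sigma$ runs over the words in $\Gamma$ and $f_\sigma\in\F$. So we may write
\[
v=\zeta_\emptyset,\qquad u_a=\sum_\sigma\widehat\sigma\,c\,\zeta_{\xi_a\sigma},
\]
with uniquely determined rows $\zeta_\sigma\in\F^{1\times n}$. The left-hand side of \eqref{eq:sub} is then $\sum_\sigma\widehat\sigma c\,\zeta_\sigma$, and \eqref{eq:sub} is equivalent to
\[
\zeta_\sigma=g_\sigma\alpha+\sum_{a=1}^J\zeta_{\xi_a\sigma}M_a\quad\text{for all }\sigma .
\]
The $M_a$ have no constant terms, so induction on the degree in $x$ shows that these relations have exactly one solution. It is
\[
\zeta_\sigma=\sum_\tau g_{\tau\sigma}\,\alpha M_\tau ,
\]
where $M_\tau$ is the word $\tau$ evaluated at $M$. In particular, $v=\alpha\,g(M)$.

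Give a polynomial matrix the maximal row sum of the norms $\|\cdot\|_r$ of its entries, and let $\beta(r)$ be the largest of the norms of the $c_a$ and the $M_a$. Then $\beta(r)$ is finite for all $r$ and tends to $0$ as $r\to0$. The formula for $\zeta_\sigma$ gives
\[
\|c\,v\|_r+\sum_a\|c_au_a\|_r\le\|c\,\alpha\|_r\sum_\sigma(|\sigma|+1)\,|g_\sigma|\,\beta(r)^{|\sigma|}.
\]
Hence $v$ and the $u_a$ are convergent or entire whenever $g$ is.
\end{proof}

By a \emph{substitution operator} on $\ser{R}{\Gamma}$ we mean a map $g\mapsto\alpha\,g(N)\,\omega$, where $N$ is a tuple of square matrices whose entries are polynomials in $\Gamma$ over $\Lambda$ without constant terms, and $\alpha,\omega$ are as above. We need three kinds of such operators.
\begin{enumerate}
\item[(a)] The dilation $\theta g=g(\lambda\xi_1,\ldots,\lambda\xi_J)$.
\item[(b)] The operator that sets some of the letters equal to zero.
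\item[(c)] The operator $\sigma\mapsto\sum_{(\sigma,\sigma')\in\mathcal L}\sigma'$, where $\mathcal L$ is a set of pairs of words of equal length that is regular as a language over $\Gamma\times\Gamma$.
\end{enumerate}
For (c), take a deterministic finite automaton that accepts $\mathcal L$. Let $(N_a)_{pq}$ be the sum of the letters $\xi_b$ such that $(\xi_a,\xi_b)$ leads from state $p$ to state $q$. Let $\alpha$ and $\omega$ be the indicator vectors of the initial state and of the accepting states.

The next lemma uses (c) to run a Turing machine for a time that depends only on the length of the input.

\begin{lemma}\label{lem:tm}
Let $\Gamma_0$ be a finite alphabet, and let $\chi$ be a function from the nonempty words in $\Gamma_0$ to $\{0,1,-1\}$ that is computable in linear space. Then there are a finite alphabet $\Gamma\supseteq\Gamma_0$ with two new letters $\square,\iota$, positive integers $T(\ell)$, and a difference $\Pi$ of two substitution operators on $\ser{R}{\Gamma}$, such that:
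\begin{enumerate}
\item[1.] $\Pi$ sends each word to $0$ or to $\pm$ a word of the same length. Moreover, $\Pi(1)=0$, and $\Pi(\sigma\iota)=\Pi(\sigma)\iota$ for every word $\sigma$.
\item[2.] Let $\sigma$ be a word in $\Gamma_0$ of length $\ell\ge1$. For $k<T(\ell)$, $\Pi^k(\sigma)$ is a word containing neither $\square$ nor $\iota$. For $k=T(\ell)$ it equals $\chi(\sigma)\square^\ell$, and for $k>T(\ell)$ it is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By tape compression, $\chi$ is computed by a deterministic one-tape machine that never leaves the $\ell$ cells of its input and records the result in its halting state. Choose $B\ge2$ such that it halts in fewer than $B^\ell$ steps on all inputs of length $\ell$. We regard a halted configuration as its own successor. Encode a configuration together with a counter in $\{0,\ldots,B^\ell-1\}$ as a word of length $\ell$ in new letters. Each letter records a tape symbol, one base-$B$ digit of the counter, whether the cell is first or last, and the state if the head is on that cell.

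Define $\Pi$ as follows.
\begin{itemize}
\item A nonempty word in $\Gamma_0$ goes to the corresponding initial configuration with counter $0$.
\item A configuration with counter less than $B^\ell-1$ goes to its successor, with the counter increased by one.
\item A halted configuration with counter $B^\ell-1$ and result $\epsilon$ goes to $\epsilon\,\square^\ell$.
\end{itemize}
Extend $\Pi$ by $\Pi(\sigma\iota^k)=\Pi(\sigma)\iota^k$ for these words $\sigma$, and let it send all other words to $0$. A finite automaton reading two words in parallel can check one step of the machine and one increment of the counter. So, for each sign, the pairs $(\sigma,\sigma')$ with $\Pi(\sigma)=\pm\sigma'$ form a regular language, and $\Pi$ is a difference of two operators of type (c). Both assertions hold with $T(\ell)=B^\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ring}]
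We first write down a system of functional equations over a larger alphabet, and then convert it into polynomial equations in $x$.

\emph{Step 1: a series that lists all monomials in the coefficients.}
Let
\[
\Gamma_0=\{\xi_1,\ldots,\xi_d,\ s_1,\ldots,s_m,\ \circ,\ \bullet\}.
\]
For the moment regard each $y_j$ as a series in $\xi_1,\ldots,\xi_d$. A \emph{monomial word} is a word $\mu=w_1s_{j_1}\cdots w_ps_{j_p}$, where $p\ge0$ and the $w_i$ are words in $\xi_1,\ldots,\xi_d$. We put
\[
Y^\mu=\prod_{i=1}^pY_{j_i,w_i},\qquad
\eta(\mu)=\sum_{i=1}^pi\,(|w_i|+1)-\binom{|\mu|+1}{2},
\]
and write $y^\mu$ for the value of $Y^\mu$ at $y$. Consider the equation
\begin{equation}\label{eq:A}
A=1+\theta(KA),\qquad\text{where }K=\circ+\bullet+\sum_{j=1}^my_js_j .
\end{equation}
Since $K$ has no constant term, \eqref{eq:A} has exactly one solution $A$, and $A$ is supported on words in $\Gamma_0$.

Let $\nu$ be a word in $\circ,\bullet$, let $\mu$ be a monomial word, and let $\ell=|\nu\mu|$. The word $\nu\mu$ factors uniquely into pieces of the forms $\circ$, $\bullet$ and $ws_j$. In \eqref{eq:A}, each piece contributes its coefficient in $K$, multiplied by $\lambda$ raised to the length of the suffix that begins with that piece. Hence
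\begin{equation}\label{eq:coef}
A_{\nu\mu}=\lambda^{\binom{\ell+1}{2}+\eta(\mu)}\,y^\mu .
\end{equation}
If all members of $\E$ have degree at most $1$, we replace \eqref{eq:A} by
\begin{equation}\label{eq:Alin}
A=1+\theta\Big(\sum_{j=1}^my_js_j+(\circ+\bullet)A\Big).
\end{equation}
Then \eqref{eq:coef} still holds for $p\le1$, and no other monomial words will be used.

\emph{Step 2: one condition for each length.}
After multiplication by a unit of $\Lambda$, each nonzero member of $\E$ can be written as
\begin{equation}\label{eq:list}
\sum_{i=1}^N\epsilon_i\,\lambda^{\eta(\mu_i)}\,Y^{\mu_i},\qquad\epsilon_i=\pm1,
\end{equation}
where repetitions among the $\mu_i$ are allowed. Take a Turing machine that prints such a list $\epsilon_1\mu_1,\ldots,\epsilon_N\mu_N$ for each nonzero member of $\E$ in turn, at most one symbol per step. If a list is completed at step $\ell$, let $E_\ell$ be the corresponding polynomial \eqref{eq:list}. Otherwise let $E_\ell=0$. Then $V_R(\E)$ is the set of common zeros of the $E_\ell$.

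A list completed at step $\ell$ satisfies $i+|\mu_i|\le\ell$ for all $i\le N$. For such a list we define
\[
\chi\big(\circ^i\bullet^{\ell-i-|\mu_i|}\mu_i\big)=\epsilon_i,\qquad i=1,\ldots,N .
\]
These $N$ words are distinct and have length $\ell$. On all other nonempty words in $\Gamma_0$ we put $\chi=0$. To evaluate $\chi$ on a word of length $\ell$ it suffices to run the machine for $\ell$ steps, so $\chi$ is computable in linear space. By \eqref{eq:coef},
\begin{equation}\label{eq:sum}
\sum_{|\sigma|=\ell}\chi(\sigma)A_\sigma=\lambda^{\binom{\ell+1}{2}}E_\ell(y).
\end{equation}

\emph{Step 3: imposing the conditions.}
Let $\Gamma$, $\Pi$ and $T$ be given by Lemma \ref{lem:tm} for this $\chi$. Let $\varepsilon$ be the operator that sets all letters except $\square$ and $\iota$ equal to zero. We add an unknown $Z\in\ser{R}{\Gamma}$ and the equations
\begin{equation}\label{eq:Z}
Z=A+\theta(\Pi Z)\,\iota,\qquad\varepsilon Z=1 .
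\end{equation}
The operator $g\mapsto\theta(\Pi g)\iota$ increases length. So the first equation has exactly one solution, the sum of all iterates of this operator applied to $A$. The $k$-th iterate sends a word $\sigma$ of length $\ell$ to
\[
\lambda^{k\ell+\binom k2}\,\Pi^k(\sigma)\,\iota^k .
\]
By Lemma \ref{lem:tm} and \eqref{eq:sum},
\[
\varepsilon Z=1+\sum_{\ell\ge1}\lambda^{n(\ell)}\,E_\ell(y)\,\square^\ell\iota^{T(\ell)}
\]
for certain integers $n(\ell)$. Since $\lambda$ is a unit of $\Lambda$, the second equation in \eqref{eq:Z} holds if and only if $y\in V_R(\E)$.

\emph{Step 4: convergence.}
Here $\lambda=1/2$, so $\|\theta g\|_r=\|g\|_{r/2}$. Also $\|\Pi g\|_r\le\|g\|_r$. If $y$ is convergent, then $\|K\|_r\to0$ as $r\to0$. For small $r$ the geometric series for $A$ and $Z$ therefore give
\[
\|A\|_r\le(1-\|K\|_r)^{-1},\qquad\|Z\|_r\le(1-r)^{-1}\|A\|_r .
\]
Moreover, for every $r$,
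\[
\|A\|_r\le1+\|K\|_{r/2}\|A\|_{r/2},\qquad\|Z\|_r\le\|A\|_r+r\|Z\|_{r/2}.
\]
If $y$ is entire, then $\|K\|_r<\infty$ for all $r$. Finiteness of the norms of $A$ and $Z$ thus passes from $r/2$ to $r$, and both series are entire. The solution of \eqref{eq:Alin} is a subseries of the solution of \eqref{eq:A}, so the same conclusions hold in the linear case.

\emph{Step 5: return to the variables $x$.}
Number the letters of $\Gamma$ as $\xi_1,\ldots,\xi_J$, keeping $\xi_1,\ldots,\xi_d$ first. In \eqref{eq:A} (or \eqref{eq:Alin}) and \eqref{eq:Z}, introduce a new unknown for the argument and for the value of each substitution operator. Every equation is then polynomial or has the form $h=\alpha\,g(N)\,\omega$. Apply the isomorphism $g\mapsto\widehat g$ to the whole system. Each letter $\xi_a$ becomes $c_a$, and each unknown becomes an element of $\F_J$, a condition presented by Lemma \ref{lem:supp}. An equation $h=\alpha\,g(N)\,\omega$ becomes $\widehat h=\alpha\,g(\widehat N)\,\omega$, which is presented by Lemma \ref{lem:sub}.

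It remains to connect the unknown $\widehat y_j=y_j(c_1,\ldots,c_d)$ with the original series $y_j(x_1,\ldots,x_d)$. This is Lemma \ref{lem:sub} with $d$ in place of $J$, $n=1$, $\alpha=\omega=1$ and $M_a=x_a$.

The resulting finite system is solvable exactly when $y\in V_R(\E)$. All its other unknowns are determined by $y$, and they are convergent or entire whenever $y$ is. Its only nonlinear term is the product $\widehat K\widehat A$ coming from \eqref{eq:A}, which is absent from \eqref{eq:Alin}. Every step of the construction is effective.
\end{proof}

We shall use the following form of the Nullstellensatz. Let $I$ be an ideal in a polynomial ring over $\Q$ in countably many indeterminates. The quotient by any prime ideal is a countable domain of characteristic zero, so it embeds in $\C$. Hence a polynomial that vanishes at all complex zeros of $I$ has a power in $I$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
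Suppose that $f$ is computable. Theorem \ref{thm:main} with $m=1$ and $\E=\{Y_{1,w}-f_w\colon w\in\W\}$ gives condition 2 and the last assertion. Clearly 2 implies 1.

Assume 1. Let $I$ be the ideal generated by the coefficient equations, in the polynomial ring over $\Q$ in the coefficients of all the unknowns. It is recursively enumerable. For $q\in\Q$, the Nullstellensatz shows that some power of $Y_{1,w}-q$ lies in $I$ if and only if $q=f_w$. So $f_w$ can be found by a search.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Fix a computable list $\mathcal M_1,\mathcal M_2,\ldots$ of finite sets of monomials in $\Q[Y]$, in which every finite set occurs infinitely often. Assign distinct positive integers $n(i,\mu)$ to the pairs $(i,\mu)$ with $\mu\in\mathcal M_i$, in a computable way. Let $U$ be given by Theorem \ref{thm:main} for the $m+1$ unknowns $(u,y)$ and the conditions
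\begin{equation}\label{eq:param}
\sum_{\mu\in\mathcal M_i}u_{x_1^{n(i,\mu)}}\,\mu(y)=0,\qquad i=1,2,\ldots
\end{equation}
Since $\C[Y]$ has countable dimension, we may assume that $\E$ is countable. Give each $E\in\E$ its own index $i$ such that $\mathcal M_i$ contains all monomials of $E$. Multiply $E$ by a nonzero constant so that its coefficient at each $\mu\in\mathcal M_i$ has modulus at most $1/n(i,\mu)!$. Take these numbers as the coefficients $u_{x_1^{n(i,\mu)}}$, and let all other coefficients of $u$ be zero. Then $u$ is entire, and \eqref{eq:param} says that $y\in V_\C(\E)$.
\end{proof}

\section{Applications}

\subsection{Formal, local and global solvability}

For commuting variables, formal and local analytic solvability are the same property. For free equations, neither problem can even be reduced to the other's complement, the second is strictly harder than the first, and global solvability is harder than both. We use the arithmetical and analytical hierarchies and their standard complete sets; see \cite{Rogers}.

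\begin{thm}\label{thm:complexity}
Fix $d\ge2$, and consider equations with rational coefficients and their solutions over $\C$.
\begin{enumerate}
\item[I.] The existence of a formal solution is a $\Pi^0_1$-complete problem, even for linear equations.
\item[II.] The existence of a convergent solution is a $\Sigma^0_2$-complete problem, even for linear equations known to have exactly one formal solution.
\item[III.] The existence of an entire solution is a $\Sigma^1_1$-complete problem, even for quadratic equations. In particular, it is not arithmetical.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with the upper bounds. By the Nullstellensatz, a formal solution exists if and only if $1$ is not in the ideal of the coefficient equations. This is a $\Pi^0_1$ condition.

The coefficient equations for words of length at most $N$ involve only coefficients of the unknowns at such words. By Tarski's theorem, one can decide whether they have a solution within given rational bounds. By compactness, a convergent solution exists if and only if there is an integer $L$ such that, for all $N$, these equations have a solution whose coefficients at each $w$ are bounded by $L^{|w|+1}$. This is a $\Sigma^0_2$ condition. Likewise, an entire solution exists if and only if there is a sequence of integers $(L_k)_{k\ge1}$ such that, for all $N$, they have a solution bounded by $L_kk^{-|w|}$ for every $k\le N$. This is a $\Sigma^1_1$ condition.

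For the lower bounds we apply Theorem \ref{thm:main} with $m=1$.

I. Given a Turing machine, enumerate the polynomial $1$ into $\E$ if the machine halts. The resulting linear equation is formally solvable if and only if the machine does not halt.

II. Given an enumeration of a set $S$, let $f=\sum n!\,x_1^n$, the sum being over the stages $n$ at which a new element of $S$ appears. This series is computable, and it converges if and only if $S$ is finite. Take $\E=\{Y_{1,w}-f_w\colon w\in\W\}$. Finiteness of a recursively enumerable set is a $\Sigma^0_2$-complete property.

III. Let $\mathcal T$ be a computable tree of finite sequences of nonnegative integers. Require that $y$ be supported on the words $x_1^kx_2^n$ with $k\ge1$ and $n\ge0$. Put $b_{k,n}=k^{k+n}\,y_{x_1^kx_2^n}$ and $b_{k,-1}=1$, and impose
\[
b_{k,n}(1-b_{k,n})=0,\qquad b_{k,n}(1-b_{k,n-1})=0 .
\]
These conditions say that
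\[
y=\sum_{k\ge1}\ \sum_{0\le n<n_k}k^{-(k+n)}x_1^kx_2^n
\]
for some $n_k\in\{0,1,2,\ldots,\infty\}$. If $n_k=\infty$ for some $k$, then $\|y\|_k=\infty$. If all $n_k$ are finite, then $y$ is entire, because the terms with $k\ge2r$ contribute at most $\sum_k2^{1-k}$ to $\|y\|_r$, and there are only finitely many other terms.

The difference $b_{k,n-1}-b_{k,n}$ equals $1$ if $n_k=n$, and $0$ otherwise. For each sequence $(\nu_1,\ldots,\nu_p)\notin\mathcal T$, impose also
\[
\prod_{k=1}^p(b_{k,\nu_k-1}-b_{k,\nu_k})=0 .
\]
The entire series that satisfy all these conditions correspond exactly to the infinite paths $(n_1,n_2,\ldots)$ of $\mathcal T$. By Theorem \ref{thm:main}, the associated equation has an entire solution if and only if $\mathcal T$ has an infinite path. This property of $\mathcal T$ is $\Sigma^1_1$-complete.
\end{proof}

By Theorem \ref{thm:ring}, the reduction in part I also shows that formal solvability of linear equations with integer coefficients is undecidable over every nonzero commutative ring, including the finite fields.

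\subsection{Formal and analytic equivalence of nc singularities}

A basic geometric consequence of Artin's theorem is that formally isomorphic analytic germs are analytically isomorphic \cite{Artin1}. We show by a direct argument that this also fails in the free setting, for a single polynomial relation in two variables.

Let $V$ and $V'$ be the sets of matrix zeros of two nc polynomials in $x,t$ without constant terms. Let $\Phi$ be a pair of series without constant terms and with invertible linear part. We call $\Phi$ a \emph{formal isomorphism} if it maps the jointly nilpotent points of $V$ onto those of $V'$. We call it an \emph{analytic isomorphism} if it is convergent and, for each matrix size, maps the germ of $V$ at $0$ onto the germ of $V'$ at $0$.

\begin{thm}
Let $q=e^{2\pi i\gamma}$ with $\gamma$ real and irrational, and let
\[
V=\{(X,T)\colon TX=(qX+X^2)T\},\qquad V'=\{(X,T)\colon TX=qXT\}.
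\]
Then $V$ and $V'$ are formally isomorphic. They are analytically isomorphic if and only if $\gamma$ is a Brjuno number.
\end{thm}

\begin{proof}
Let $\varphi(s)=qs+s^2$. Since $q$ is not a root of unity, there is a formal series $h(s)=s+\cdots$ with $h\circ\varphi=qh$. By the theorems of Brjuno and Yoccoz \cite{Yoccoz}, this equation has a convergent solution with $h(0)=0$ and $h'(0)\ne0$ if and only if $\gamma$ is a Brjuno number.

The relation $TX=\varphi(X)T$ implies $Th(X)=h(\varphi(X))T=qh(X)T$, and the converse follows by applying $h^{-1}$. So $\Phi=(h(x),t)$ is a formal isomorphism, and it is an analytic isomorphism if $h$ converges.

Conversely, let $\Phi$ be an analytic isomorphism. Its inverse is a convergent nc map by the inverse function theorem of \cite{AKV}. On $1\times1$ matrices both germs are the union of the two coordinate axes. Hence $\Phi(s,0)=(k(s),0)$ or $\Phi(s,0)=(0,k(s))$, where $k$ is analytic, $k(0)=0$ and $k'(0)\ne0$. For small $s\ne0$, the pair
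\[
X=\begin{bmatrix}s&0\\0&\varphi(s)\end{bmatrix},\qquad
T=\begin{bmatrix}0&s\\0&0\end{bmatrix}
\]
lies in $V$ and does not commute. Its image $(X',T')\in V'$ is upper triangular, with diagonal entries given by $\Phi(s,0)$ and $\Phi(\varphi(s),0)$. The image does not commute either, since $\Phi^{-1}$ sends commuting pairs to commuting pairs.

In the first case, $T'$ is nonzero and strictly upper triangular, and the relation $T'X'=qX'T'$ gives $k(\varphi(s))=qk(s)$. In the second case the same is true of $X'$, and the relation gives $k(s)=qk(\varphi(s))$. Differentiating this at $0$ yields $q^2=1$, which is excluded. So $k$ linearizes $\varphi$, and $\gamma$ is a Brjuno number.
\end{proof}

\end{document}
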